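\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\car}{\curvearrowright}
\newcommand{\ZF}{\mathbb Z\times\mathbb F_2}
\newcommand{\Prob}{\operatorname{Prob}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bi-exactness and measurable copies of $\ZF$]
{Bi-exactness, inner amenability and measurable copies of $\ZF$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sako, a bi-exact group cannot contain $\ZF$ as a measurable subgroup. We show that the converse fails, even for finitely generated torsion-free exact groups. The counterexample is the double of a free group along a malnormal subgroup. In the positive direction, we prove that every non-amenable inner amenable group has a free ergodic probability measure preserving action whose orbits contain those of a free action of $\ZF$. This follows from a necessary and sufficient spectral gap criterion for containing $\ZF$ measurably.
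\end{abstract}

\maketitle

\section{Introduction}

A non-amenable group need not contain the free group $\mathbb F_2$, but D. Gaboriau and R. Lyons proved that it always contains $\mathbb F_2$ as a \emph{measurable subgroup} \cite{GL07}. T. Berendschot and S. Vaes later found a short construction of such an embedding, which also applies to locally compact groups \cite{BV23}. Thus, in measured group theory, a single group accounts for every failure of amenability. In this paper we ask whether $\ZF$ plays the same role for N. Ozawa's class of bi-exact groups.

A countable group $\Gamma$ is \emph{bi-exact} if it is exact and there is a map $m:\Gamma\to\Prob(\Gamma)$ such that
\begin{equation}\label{biexact}
\lim_{x\to\infty}\|m(axb)-a\,m(x)\|_1=0\quad\text{for all }a,b\in\Gamma,
\end{equation}
see \cite[Chapter 15]{BO08}. Amenable groups and hyperbolic groups are bi-exact, and Ozawa proved that the von Neumann algebra of a bi-exact group is solid \cite{Oz03}. In a bi-exact group every infinite subgroup has amenable centralizer, so $\ZF$ is the basic example of a group that is not bi-exact. H. Sako showed that this obstruction persists for measurable subgroups, in the following sense.

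\begin{definition}[\cite{Sa09}]\label{def}
Let $G$ and $\Gamma$ be countable groups. We say that $G$ is a \emph{measurable subgroup} of $\Gamma$, and write $G\preceq\Gamma$, if there are commuting free measure preserving actions of $G$ and $\Gamma$ on a non-zero standard measure space such that both actions have a fundamental domain, and that of $\Gamma$ has finite measure.
\end{definition}

Sako's theorem \cite[Theorem 3.1]{Sa09} states that a measurable subgroup of a bi-exact group is bi-exact. Arguments of this kind rule out bi-exactness for higher rank lattices, whatever their centralizers are; see the introduction of \cite{DP23}. The analogue of the Gaboriau--Lyons theorem would be the converse: \emph{if an exact group is not bi-exact, must it contain $\ZF$ as a measurable subgroup?} We do not know of an earlier answer to this question, nor of a place where it is recorded. Our first result answers it negatively.

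\begin{main}\label{A}
There exist a finitely generated free group $F$ and a malnormal subgroup $\Sigma<F$ such that the double $\Gamma=F*_\Sigma F$ has the following properties.
\begin{enumerate}
\item $\Gamma$ is finitely generated, torsion-free and exact.
\item $\Gamma$ is not bi-exact.
\item $\ZF$ is not a measurable subgroup of $\Gamma$.
\end{enumerate}
\end{main}

The closest earlier results separate bi-exactness from solidity. Building on R. Boutonnet's solid ergodicity theorem \cite{Bo12}, C. Ding and J. Peterson found Gaussian crossed products that are solid but not bi-exact \cite{DP23}. The recent preprint \cite{So26} treats solid group von Neumann algebras beyond the bi-exact case, using non-amenable actions on Stone--\v Cech remainders of permutation actions. A permutation action is also the starting point of our example. However, a measurable subgroup of $\Gamma$ gives a subalgebra of some crossed product by $\Gamma$, and not of $L(\Gamma)$, so Theorem \ref{A} requires an argument that applies to all actions of $\Gamma$.

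We next show that the answer is positive for a classical family of groups that are not bi-exact. We call $\Gamma$ \emph{inner amenable} if it has a conjugation invariant mean that is \emph{diffuse}, that is, vanishes on finite sets. For icc groups this is the notion of E. Effros \cite{Ef75}. Inner amenability is a form of approximate commutation, and it is notably weak. It does not imply property Gamma for $L(\Gamma)$, by Vaes \cite{Va09}, and it does not imply the existence of a stable action, by Y. Kida \cite{Ki12}. Nevertheless, it always produces exact commutation in a measurable subgroup.

\begin{main}\label{B}
Let $\Gamma$ be a countable group that has a diffuse mean which is invariant under conjugation by some non-amenable subgroup. For instance, let $\Gamma$ be any non-amenable inner amenable group.

Then $\ZF\preceq\Gamma$. Moreover, there is a free ergodic probability measure preserving (p.m.p.) action of $\Gamma$ whose orbits contain the orbits of a free p.m.p. action of $\ZF$.
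\end{main}

Since $\preceq$ is transitive, a group contains $\ZF$ measurably if and only if it contains \emph{some} non-amenable inner amenable group measurably. In particular, the group of Theorem \ref{A} has no such measurable subgroup.

For torsion-free groups, the first assertion of Theorem \ref{B} can be obtained from \cite{BV23}, because the hypothesis then yields an element of infinite order with non-amenable centralizer. In general there is no such algebraic reason.

\begin{example}
Let $L<SL_2(\mathbb Z)$ be a non-abelian free subgroup and let $\Gamma=\big(\bigoplus_p(\mathbb Z/p\mathbb Z)^2\big)\rtimes L$, where $p$ runs over the primes. This group has infinitely many finite conjugacy classes, so it is inner amenable. A subgroup $H$ with non-amenable centralizer has trivial image in $L$. It is therefore fixed pointwise by a matrix $g\in L$ with $\det(g-1)\neq0$, and hence is finite.
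\end{example}

Theorem \ref{B} is deduced from the following criterion. Spectral gap for cocycles is defined in Section \ref{gap}.

\begin{main}\label{C}
For a countable group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\ZF\preceq\Gamma$.
\item There is a free ergodic p.m.p. action of $\Gamma$ whose orbits contain the orbits of a free p.m.p. action of $\ZF$.
\item There exist a p.m.p. action $\Lambda\car(X,\mu)$ of a countable group, a cocycle $c:\Lambda\times X\to\Gamma$ with spectral gap, p.m.p. actions $\Lambda\car(Y_n,\eta_n)$, factor maps $p_n,q_n:Y_n\to X$ and measurable maps $h_n:Y_n\to\Gamma$ such that
\begin{enumerate}
\item[(a)] $\eta_n\{y\mid h_n(y)\in K\}\to0$ for every finite set $K\subset\Gamma$, and
\item[(b)] $\eta_n\{y\mid c(s,q_ny)h_n(y)\neq h_n(sy)c(s,p_ny)\}\to0$ for every $s\in\Lambda$.
\end{enumerate}
\end{enumerate}
\end{main}

\begin{remark}
In condition (3), no relation between different maps $h_n$ is assumed, but the cocycle $c$ does not depend on $n$. This is the point that Theorem \ref{A} exploits. There, elements going to infinity intertwine larger and larger finite pieces of a Schreier graph, and these pieces are chosen to have no closed path in common.
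\end{remark}

{\bf Organization of the paper.} Section 2 fixes notation and collects basic facts about cocycles. Section 3 contains two constructions of cocycles for product groups. Theorems \ref{C} and \ref{B} are proved in Section 4. Theorem \ref{A} is proved in Section 5, which can be read independently of Sections 3 and 4.

\section{Preliminaries}

\subsection{Terminology}
Groups are countable, measure spaces are standard, and null sets are ignored. A \emph{factor map} is an equivariant measure preserving map. A subgroup $\Sigma<F$ is \emph{malnormal} if every non-trivial element of $F$ fixes at most one point of $F/\Sigma$. We write $t$ for the generator of the first factor of $\ZF$.

Let $G\car(X,\mu)$ be a p.m.p. action. A \emph{cocycle} is a measurable map $c:G\times X\to\Gamma$ with $c(gg',x)=c(g,g'x)c(g',x)$. If $h:X\to\Gamma$ is measurable, the cocycle $h(gx)^{-1}c(g,x)h(x)$ is said to be \emph{cohomologous} to $c$. For every countable $\Gamma$-set $J$, equipped with counting measure, $c$ defines the \emph{skew product} action
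$$
G\car X\times J,\qquad g(x,j)=(gx,c(g,x)j).
$$
We denote by $\pi_c$ the corresponding unitary representation on $L^2(X\times\Gamma)$ and put $\xi=1_{X\times\{e\}}$. Then
\begin{equation}\label{coefficient}
\langle\pi_c(g)\xi,\xi\rangle=\mu\{x\mid c(g,x)=e\}.
\end{equation}

\subsection{Measurable subgroups}
We call $c$ \emph{proper} if $G\car X\times\Gamma$ is free and has a fundamental domain. In this case $\pi_c$ is a multiple of the regular representation of $G$. The skew product commutes with the action $\gamma(x,\gamma')=(x,\gamma'\gamma^{-1})$ of $\Gamma$, and after normalizing the measure, every space as in Definition \ref{def} has this form. Hence $G\preceq\Gamma$ if and only if there is a proper cocycle from a p.m.p. action of $G$ to $\Gamma$.

\begin{lemma}\label{summable}
If $G$ is torsion-free and $\sum_{g\in G}\mu\{x\mid c(g,x)=e\}<\infty$, then $c$ is proper.
\end{lemma}

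\begin{proof}
By the Borel--Cantelli lemma, $\{g\mid c(g,x)=e\}$ is finite for almost every $x$. So the stabilizers of the skew product are finite, hence trivial, and almost every orbit meets each $X\times\{\gamma\}$ in a finite set. Fix an enumeration of $\Gamma$ and a Borel linear order on $X$. We obtain a fundamental domain by choosing, in each orbit, its least point in the first set $X\times\{\gamma\}$ that it meets.
\end{proof}

\subsection{Spectral gap}\label{gap}
A cocycle $c:\Lambda\times X\to\Gamma$ has \emph{spectral gap} if $\|\pi_c(\nu)\|<1$ for some finitely supported symmetric probability measure $\nu$ on $\Lambda$. By Kesten's theorem, this holds for proper cocycles of non-amenable groups, and for homomorphisms with non-amenable image.

\begin{lemma}\label{norm}
Let $\nu$ be a finitely supported probability measure on $\Lambda$.
\begin{enumerate}
\item The norm $\|\pi_c(\nu)\|$ depends only on the cohomology class of $c$.
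\item If $p:\tilde X\to X$ is a factor map and $\tilde c(s,x)=c(s,px)$, then $\|\pi_{\tilde c}(\nu)\|\leq\|\pi_c(\nu)\|$.
\item If $c_m,c$ are cocycles for the same action and $c_m(s,\cdot)\to c(s,\cdot)$ almost everywhere for all $s$, then $\|\pi_c(\nu)\|\leq\liminf_m\|\pi_{c_m}(\nu)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohomologous cocycles have isomorphic skew products, which gives (1). For $f\in L^2(\tilde X\times\Gamma)$, let $\bar f$ be the square root of the conditional expectation of $|f|^2$ onto $X\times\Gamma$. Then $\|\bar f\|_2=\|f\|_2$, and the conditional Cauchy--Schwarz inequality gives $|\langle\pi_{\tilde c}(s)f_1,f_2\rangle|\leq\langle\pi_c(s)\bar f_1,\bar f_2\rangle$. This proves (2). In (3), we have $\pi_{c_m}(s)\to\pi_c(s)$ strongly.
\end{proof}

\section{Cocycles for product groups}

Throughout this section, $D=\bigoplus_{n\geq1}\mathbb Z/2\mathbb Z$. We first turn the approximate intertwiners of Theorem \ref{C} into an exact cocycle for $D\times\Lambda$. Passing from approximate to exact commutation along a rapidly converging sequence is a familiar idea; compare \cite{JS87} and S. Popa's argument in \cite[Proposition 7]{Oz03}. Here the maps $h_n$ need not commute, even approximately. We place them on the edges of a one-ended tree, so that no relation between them is required.

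\begin{proposition}\label{tree}
Assume condition (3) of Theorem \ref{C}. Then there exist a p.m.p. action $D\times\Lambda\car(\Omega,\mathbb P)$ and a cocycle $C:(D\times\Lambda)\times\Omega\to\Gamma$ such that the restriction of $C$ to $\Lambda$ has spectral gap and
\begin{equation}\label{decay}
\mathbb P\{\omega\mid C(b,\omega)=e\}\to0\quad\text{as }b\to\infty\text{ in }D.
\end{equation}
\end{proposition}

\begin{proof}
By choosing a subsequence inductively, we may assume that the measures in (b) are summable over $n$ for every $s\in\Lambda$, and that there are finite symmetric sets $K_n\subset\Gamma$ containing $e$ with
\begin{equation}\label{sparse}
\eta_j\{h_j\notin K_n\}\leq n^{-2}\ \text{ for all }j<n,
\qquad
\eta_n\{h_n\in K_n^{2n}\}\leq n^{-1}.
\end{equation}
We regard $p_n,q_n,h_n$ as the restrictions of maps $p,q,h$ defined on $\bigsqcup_nY_n$.

{\bf Step 1.} {\it The action.}
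Let $Z\subset(\mathbb Z/2\mathbb Z)^{\mathbb N}$ be the set of sequences with infinite support, equipped with Haar measure. For $z\in Z$, let $j(z)$ be the position of the first $1$ in $z$. The \emph{parent} of $z$ is obtained by replacing this $1$ by $0$, and we say that the edge from $z$ to its parent has \emph{type} $j(z)$. Types increase strictly along the ray of ancestors of a point, and the rays of two points in the same $D$-orbit eventually coincide. So these edges form a tree on each $D$-orbit, and every vertex has finitely many descendants. For fixed $z$, we transfer this tree to $D$ by the map $d\mapsto z+d$, and we denote the parent of $d$ by $d'$.

Let $\Omega$ be the set of all $\omega=(z,(y_d)_{d\in D})$ such that
$$
y_d\in Y_{j(z+d)}\quad\text{and}\quad q(y_d)=p(y_{d'})\quad\text{for all }d\in D.
$$
Given $z$ and a vertex $a$, we define the joint law of $y_a$ and the variables at the descendants of $a$ as follows. First choose $y_a$ with law $\eta_{j(z+a)}$. Then move down the tree, choosing each $y_d$ independently from the conditional measure of $\eta_{j(z+d)}$ on the fiber $q^{-1}(p(y_{d'}))$. Since $p$ and $q$ both send every $\eta_j$ to $\mu$, each $y_d$ has law $\eta_{j(z+d)}$. These laws are therefore consistent as $a$ varies, and they define a law for $(y_d)_{d\in D}$. Integrating over $z$ gives $\mathbb P$.

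The construction does not use a root, so $\mathbb P$ is invariant under the action
$$
b\,(z,(y_d)_d)=(z+b,(y_{d+b})_d)
$$
of $D$. The conditional measures are $\Lambda$-equivariant, so $\mathbb P$ is also invariant under the commuting action $s(z,(y_d)_d)=(z,(sy_d)_d)$ of $\Lambda$.

{\bf Step 2.} {\it The cocycle.}
Assign $h(y_d)$ to the edge from $d$ to $d'$, and its inverse to the opposite edge. Let $H_\omega(d_1,d_0)$ be the product of these elements along the path from $d_0$ to $d_1$, with the first step on the right. Then
$$
H_\omega(d_2,d_1)H_\omega(d_1,d_0)=H_\omega(d_2,d_0),\qquad
H_{b\omega}(d_1,d_0)=H_\omega(d_1+b,d_0+b).
$$
Hence $C(b,\omega):=H_\omega(b,0)$ is a cocycle for $D$. For $s\in\Lambda$ and $a,d\in D$, put
$$
C^a_d(s,\omega)=H_{s\omega}(d,a)\,c(s,py_a)\,H_\omega(a,d).
$$
We have $C^{a'}_d(s,\omega)=C^a_d(s,\omega)$ whenever $c(s,qy_a)h(y_a)=h(sy_a)c(s,py_a)$. Let $0=a_0,a_1,a_2,\dots$ be the ray of ancestors of $0$. Its edges have distinct types. By the Borel--Cantelli lemma, applied conditionally on $z$, the sequence $C^{a_m}_d(s,\omega)$ is almost surely eventually constant. Denote its limit by $C_d(s,\omega)$ and set $C(s,\omega)=C_0(s,\omega)$.

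The vertex $a_m$ depends only on $z$. So $C_0^{a_m}$ is a cocycle for $\Lambda$ which is cohomologous to the pull-back of $c$ under the factor map $\omega\mapsto py_{a_m}$. It follows that $C$ is a cocycle for $\Lambda$, and it has spectral gap by Lemma \ref{norm}. Since the rays of $0$ and $b$ eventually coincide, $C(s,b\omega)=C_b(s,\omega)$. Therefore
$$
C(s,b\omega)C(b,\omega)=C_b(s,\omega)H_\omega(b,0)=H_{s\omega}(b,0)C_0(s,\omega)=C(b,s\omega)C(s,\omega),
$$
and the two cocycles combine to a cocycle for $D\times\Lambda$.

{\bf Step 3.} {\it Proof of \eqref{decay}.}
Let $n$ be the position of the last $1$ in $b\in D\setminus\{0\}$. Starting from $z$ and from $z+b$, erase the first $n-1$ coordinates by passing to ancestors. The two resulting vertices are joined by an edge of type $n$. So $C(b,\omega)$ is a product of one value of $h_n^{\pm1}$ and at most $2n$ values of maps $h_j^{\pm1}$ with $j<n$. If this product is $e$ and all factors of the second kind lie in $K_n$, then the value of $h_n$ lies in $K_n^{2n}$. By \eqref{sparse}, we get $\mathbb P\{C(b,\cdot)=e\}\leq 2n\cdot n^{-2}+n^{-1}=3/n$.
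\end{proof}

The cocycle $C$ need not be proper. We correct this by composing it with random walks indexed by the Cayley trees of $\mathbb Z$ and $\mathbb F_2$. For the factor $\mathbb F_2$, this is the construction of Berendschot and Vaes \cite{BV23}.

\begin{proposition}\label{walk}
Let $C:(D\times\Lambda)\times\Omega\to\Gamma$ be a cocycle that satisfies \eqref{decay} and whose restriction to $\Lambda$ has spectral gap. Then $\ZF\preceq\Gamma$.
\end{proposition}

\begin{proof}
By taking a convolution power, we find a symmetric probability measure $\nu$ on $\Lambda$ such that $T:=\pi_C(\nu)$ has norm at most $1/4$. By \eqref{coefficient} and \eqref{decay}, there are finite subgroups $\{0\}=D_0\subset D_1\subset\cdots$ of $D$ such that the projections $P_j=|D_j|^{-1}\sum_{b\in D_j}\pi_C(b)$ satisfy $\|P_j\xi\|_2^2\leq4^{-j}$. Let $\kappa=\sum_{j\geq1}2^{-j}\kappa_j$, where $\kappa_j$ is the uniform measure on $D_j$, and put
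$$
Q=\pi_C(\kappa)=\sum_{j\geq1}2^{-j}P_j.
$$
The operator $Q$ is positive, commutes with $T$, and equals $1-2^{-j}$ on the range of $P_j-P_{j+1}$. As $P_j\xi\to0$, we obtain
\begin{equation}\label{green}
\sum_{k\geq0}\langle Q^k\xi,\xi\rangle=\sum_{j\geq0}2^j\|(P_j-P_{j+1})\xi\|_2^2\leq2.
\end{equation}

Let $L$ be a free group with basis $B$, and let $\theta$ be a symmetric probability measure on a group $H$. For the Bernoulli action $L\car(H^B,\theta^B)^L$, there is a unique cocycle $\alpha$ to $H$ with $\alpha(b,w)=w(e)(b)$ for $b\in B$. For $l\in L$, the element $\alpha(l,w)$ is a product of $|l|$ distinct coordinates of $w$ or their inverses. So it has law $\theta^{*|l|}$.

Apply this to $(\mathbb Z,\kappa)$ and $(\mathbb F_2,\nu)$ to get cocycles $\alpha_1:\mathbb Z\times W_1\to D$ and $\alpha_2:\mathbb F_2\times W_2\to\Lambda$. Then $\alpha=(\alpha_1,\alpha_2)$ is a cocycle for the product action $\ZF\car W=W_1\times W_2$. Let $\ZF$ act on $W\times\Omega$ by $g(w,\omega)=(gw,\alpha(g,w)\omega)$, and consider the cocycle
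$$
C'(g,(w,\omega))=C(\alpha(g,w),\omega).
$$
For $g=(t^k,l)$, the probability that $C'(g,\cdot)=e$ equals
$$
\langle Q^{|k|}T^{|l|}\xi,\xi\rangle\leq4^{-|l|}\langle Q^{|k|}\xi,\xi\rangle.
$$
There are $4\cdot3^{n-1}$ elements of length $n\geq1$ in $\mathbb F_2$. By \eqref{green}, these probabilities are summable over $\ZF$, and Lemma \ref{summable} shows that $C'$ is proper.
\end{proof}

\section{Proofs of Theorem \ref{C} and Theorem \ref{B}}

\subsection{Proof of Theorem \ref{C}}
Write $G=\ZF$. The implication (3)$\Rightarrow$(1) follows from Propositions \ref{tree} and \ref{walk}. For (2)$\Rightarrow$(1), define a cocycle by $gx=c(g,x)x$ and apply Lemma \ref{summable}.

(1)$\Rightarrow$(3). Let $c:G\times X\to\Gamma$ be a proper cocycle. Its restriction to $\Lambda=\mathbb F_2$ has spectral gap. Put $Y_n=X$, $p_nx=x$, $q_nx=t^nx$ and $h_n=c(t^n,\cdot)$. The sets in (b) are null because $t$ commutes with $\Lambda$. Condition (a) holds because $\mu\{h_n\in K\}=\langle\pi_c(t^n)\xi,1_{X\times K}\rangle$ and $\pi_c$ is a multiple of the regular representation.

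(1)$\Rightarrow$(2). Let $c:G\times X\to\Gamma$ be proper. After taking the product with a Bernoulli action, we may assume that $G\car X$ is free. Fix a subgroup $G_0<G$ of infinite index with $G_0\cong G$. The group $\Gamma$ acts on the $\sigma$-finite measure space $W=G_0\backslash(X\times\Gamma)$.

We claim that every non-null $\Gamma$-invariant subset of $W$ has infinite measure. Such a set is the image of $A\times\Gamma$, where $A\subset X$ is non-null and $G_0$-invariant. Let $(g_i)$ be representatives of $G_0\backslash G$, and put $f(x)=\sum_i1_A(g_ix)$. The measure in question is the integral of $(x,\gamma)\mapsto f(x)$ over a fundamental domain for $G$. The function $f$ is $G$-invariant, and it is infinite on $\limsup_ig_i^{-1}A$, which has measure at least $\mu(A)$. This proves the claim.

Consequently, $L^2(W)$ has no non-zero finite dimensional $\Gamma$-invariant subspace, since for an orthonormal basis $(f_i)$ of such a subspace, $\sum_i|f_i|^2$ would be invariant and integrable. Let $P$ be the Poisson point process on $W$. As $L^2(P)$ is the symmetric Fock space over $L^2(W)$ \cite[Chapter 18]{LP18}, the action $\Gamma\car P$ is ergodic. So the action on $Z=P\times[0,1]^\Gamma$ is free and ergodic.

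Let $[x]\in W$ be the class of $(x,e)$. Then $[gx]=c(g,x)[x]$ for $g\in G_0$. Define $\Phi:X\times Z\to Z$ by adding the point $[x]$ to the Poisson configuration of $z$. The p.m.p. action $g(x,z)=(gx,c(g,x)z)$ of $G_0$ is free, and
$$
\Phi(g(x,z))=c(g,x)\Phi(x,z).
$$
The map $x\mapsto[x]$ is injective and measure preserving on each piece of a countable partition of $X$. Hence the Mecke equation \cite[Theorem 4.1]{LP18} gives, for measurable $\varphi\geq0$,
$$
\int_{X\times Z}\varphi(x,\Phi(x,z))\,dx\,dz=\int_Z\ \sum_{x:\,[x]\in z}\varphi(x,z)\,dz.
$$
Thus $X\times Z$ has a countable partition into sets on which $\Phi$ is injective and measure preserving. The measures of their images add up to $1$. By ergodicity, we can move these images along $\Gamma$-orbits so that they partition $Z$. This yields an isomorphism of probability spaces $\Psi:X\times Z\to Z$ with $\Psi(x,z)\in\Gamma\Phi(x,z)$. Transporting the action of $G_0$ by $\Psi$ proves (2).
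\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{B}}
The subgroup in the statement contains a finitely generated non-amenable subgroup. Let $c$ be a homomorphism onto the latter from a free group $\Lambda$ with finite basis $B$. We view $c$ as a cocycle with spectral gap over the one-point space. By Day's convexity argument, there are probability measures $m_n$ on $\Gamma$ such that $m_n(K)\to0$ for every finite set $K$ and
$$
\varepsilon_n:=\max_{b\in B}\|c(b)m_nc(b)^{-1}-m_n\|_1\to0.
$$
Let $Y_n=[0,1]$ with Lebesgue measure, and choose $h_n:Y_n\to\Gamma$ with law $m_n$. Fix $b\in B$. For each $\gamma\in\Gamma$, match as large a part as possible of $h_n^{-1}(\gamma)$ with a part of $h_n^{-1}(c(b)\gamma c(b)^{-1})$ of the same measure. Extend this to a measure preserving automorphism $T_b$ of $Y_n$. Then
$$
h_n(T_by)=c(b)h_n(y)c(b)^{-1}
$$
outside a set of measure at most $\varepsilon_n$. Since $\Lambda$ is free, the maps $T_b$ define an action of $\Lambda$, and $h_n(sy)c(s)=c(s)h_n(y)$ outside a set of measure at most $|s|\varepsilon_n$. So condition (3) of Theorem \ref{C} holds, and conditions (1) and (2) give the conclusion.
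\hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}

\subsection{A malnormal subgroup}
We construct $\Sigma$ by labelling graphs of large girth at random, as in M. Gromov's graphical small cancellation method \cite{Gr03}. In the Schreier graph of an action of a free group, there is an edge labelled $s$ from $i$ to $si$ for every basis element $s$.

\begin{lemma}\label{malnormal}
There exist a finitely generated free group $F$ and a malnormal subgroup $\Sigma<F$ such that the Schreier graph of $F/\Sigma$ contains infinitely many pairwise disjoint finite $3$-regular subgraphs $\mathcal G_1,\mathcal G_2,\dots$.
\end{lemma}

\begin{proof}
For every $L\geq3$ there is a connected bipartite $3$-regular graph with girth greater than $L$ and at most $4^L$ vertices. Indeed, \cite{ES63} provides a $3$-regular graph of such girth with at most $2^{L+2}$ vertices, and we take a component of its bipartite double cover. Orient the edges from one side to the other, and fix a proper edge colouring with three colours. Put $k=300^2$. We will label each edge by its colour together with a symbol in $\{1,\dots,k\}$. Let $S$ be the set of $3k$ possible labels. A path reads a word in $S\cup S^{-1}$. Because the colouring is proper, a path is determined by its colours and by its position at any one time, and it is non-backtracking exactly when its word is reduced.

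We choose such labelled graphs $\mathcal G_n$, with parameters $L_n$, so that the following holds.

\smallskip
$(*)$ A non-backtracking path of length $L_n$ in $\mathcal G_n$ does not read the same word as any other path in $\mathcal G_1\sqcup\dots\sqcup\mathcal G_n$.
\smallskip

Suppose that $\mathcal G_1,\dots,\mathcal G_{n-1}$ are chosen. Take $L=L_n$ so that together they have at most $4^L$ vertices, and choose the symbols on $\mathcal G_n$ independently and uniformly. There are at most $2\cdot144^L$ pairs of paths to consider. If the second path lies in an earlier graph, the two words agree with probability at most $k^{-L}$, since the first path has $L$ distinct edges.

Now let the two paths be distinct paths in $\mathcal G_n$ with the same colours and orientations. They are at different vertices at all times, so their $i$-th edges are different for every $i$. Equality of the words imposes $L$ equations between the symbols of two distinct edges, and each edge occurs in at most two equations. Viewed as a multigraph, this system is a disjoint union of paths and of cycles of length at least $2$. It therefore contains a forest with at least $L/2$ equations, and it holds with probability at most $k^{-L/2}$. Since $2\cdot144^L\cdot300^{-L}<1$, some labelling satisfies $(*)$.

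It follows that no non-trivial reduced word is read by closed paths at two different vertices of $\bigsqcup_n\mathcal G_n$. Indeed, after conjugating we may assume that the word is cyclically reduced, and then we apply $(*)$ to a high power of it.

Choose a vertex $i_n$ of $\mathcal G_n$ for each $n$, and add an edge from $i_n$ to $i_{n+1}$ labelled by a new letter $r$. Let $F$ be the free group on $S\cup\{r\}$. By attaching trees at all missing edges, we obtain the Schreier graph of a transitive action of $F$. Let $\Sigma$ be the stabilizer of a vertex.

It remains to show that an element $w\neq e$ fixes at most one vertex. We may assume that $w$ is cyclically reduced. Then the closed paths that it traces avoid the attached trees. If $w$ does not involve $r$, we are done by the above. Otherwise, if $w$ has a fixed vertex, its exponent sum in $r$ is zero. So, in cyclic order, each such closed path crosses an $r$-edge forwards, reads a non-trivial word $u$ in $S\cup S^{-1}$, and then crosses an $r$-edge backwards. The word $u$ and the times at which this happens depend only on $w$. The subpath reading $u$ is a closed path at one of the vertices $i_n$, and $u$ determines this vertex. Hence any two closed paths traced by $w$ meet at the same time, and so they coincide.
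\end{proof}

\subsection{The double and its Bass--Serre tree}
Fix $\Sigma<F$ as in Lemma \ref{malnormal}. Let $g\mapsto\bar g$ be an isomorphism from $F$ onto a second copy $\bar F$, and put $\Gamma=F*_\Sigma\bar F$. Its Bass--Serre tree has vertex set $V=\Gamma/F\sqcup\Gamma/\bar F$ and edge set $E=\Gamma/\Sigma$. An element that fixes two distinct edges also fixes two distinct adjacent edges. So malnormality implies that
\begin{equation}\label{free}
\begin{gathered}
\Gamma\text{ acts freely on }E^{(2)}=\{(\epsilon,\epsilon')\in E^2\mid\epsilon\neq\epsilon'\}\\
\text{and on }V^{(2)}=\{(w,w')\in V^2\mid d(w,w')\geq2\}.
\end{gathered}
\end{equation}

Let $|\cdot|$ be a word length on $\Gamma$, let $\epsilon_0=\Sigma\in E$, and put $|\epsilon|=\min\{|\gamma|\mid\gamma\epsilon_0=\epsilon\}$. Let $V_R$ be the finite set of endpoints of the edges with $|\epsilon|\leq R$. We write $[\epsilon,\epsilon']$ for the set of edges on the geodesic from $\epsilon$ to $\epsilon'$, both included. Define
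$$
v(\gamma)=\sum_{\epsilon\in[\epsilon_0,\gamma\epsilon_0]}\min\{|\epsilon|,|\gamma^{-1}\epsilon|\}\,\delta_\epsilon\in\ell^1(E).
$$
Put $\zeta(\gamma)=v(\gamma)/\|v(\gamma)\|_1$, with $\zeta(\gamma)=\delta_{\epsilon_0}$ if $v(\gamma)=0$. Weights of this form come from Ozawa's proof of bi-exactness for wreath products; see \cite[Section 15.3]{BO08}.

\begin{lemma}\label{array}
\begin{enumerate}
\item If $\gamma V_R\cap V_R=\emptyset$, then $\|v(\gamma)\|_1>R$.
\item Fix $a,b\in\Gamma$ and $\epsilon\in E$. As $\|v(\gamma)\|_1\to\infty$, we have $\|\zeta(a\gamma b)-a\zeta(\gamma)\|_1\to0$ and $\zeta(\gamma)(\epsilon)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\|v(\gamma)\|_1\leq R$. Every edge of $[\epsilon_0,\gamma\epsilon_0]$ satisfies $|\epsilon|\leq R$ or $|\gamma^{-1}\epsilon|\leq R$. The first edge satisfies the former inequality, and the last edge satisfies the latter. So an edge of the first kind shares a vertex with an edge of the second kind, and this vertex lies in $V_R\cap\gamma V_R$.

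(2) Let $\ell(\gamma)\geq1$ be the cardinality of $[\epsilon_0,\gamma\epsilon_0]$. We have
$$
a^{-1}v(a\gamma b)=\sum_{\epsilon\in[a^{-1}\epsilon_0,\gamma b\epsilon_0]}\min\{|a\epsilon|,|b^{-1}\gamma^{-1}\epsilon|\}\,\delta_\epsilon.
$$
On an edge that also lies in $[\epsilon_0,\gamma\epsilon_0]$, this weight differs from that of $v(\gamma)$ by at most $|a|+|b|$. The symmetric difference of the two geodesics is contained in $[a^{-1}\epsilon_0,\epsilon_0]\cup\gamma[\epsilon_0,b\epsilon_0]$. The size of this set, and the weights on it, are bounded in terms of $a$ and $b$. Hence
$$
\|v(a\gamma b)-av(\gamma)\|_1\leq M\ell(\gamma),
$$
with $M$ depending only on $a$ and $b$. For every $R\geq1$, at most $2N_R$ edges of $[\epsilon_0,\gamma\epsilon_0]$ have weight less than $R$, where $N_R=|\{\epsilon\mid|\epsilon|<R\}|$. So $\ell(\gamma)\leq\|v(\gamma)\|_1/R+2N_R$. Thus $\ell(\gamma)/\|v(\gamma)\|_1\to0$, which gives the first assertion. The second follows from $v(\gamma)(\epsilon)\leq|\epsilon|$.
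\end{proof}

\subsection{Proof of Theorem \ref{A}}
(1) The group $\Gamma$ is an amalgam of two finitely generated torsion-free groups, so it is finitely generated and torsion-free. The kernel of the retraction $\Gamma\to F$ that sends $\bar g$ to $g$ acts freely on the Bass--Serre tree, so it is free. Free groups are exact, and exactness is preserved by extensions \cite[Section 5.1]{BO08}. Hence $\Gamma$ is exact.

(2) For $i=g\Sigma\in F/\Sigma$, put $x_i=g\bar g^{-1}$. Since $g=\bar g$ exactly when $g\in\Sigma$, the map $i\mapsto x_i$ is well defined and injective. Moreover, $x_{si}=sx_i\bar s^{-1}$ for $s\in F$. Suppose that $m$ satisfies \eqref{biexact}, and write $m_i=m(x_i)$. As the graphs $\mathcal G_n$ are disjoint and there are finitely many labels,
$$
\delta_n:=\max\{\|m_{si}-sm_i\|_1\mid i\overset{s}{\to}si\text{ is an edge of }\mathcal G_n\}\to0.
$$
Let $I_n$ be the vertex set of $\mathcal G_n$. Define a graph on $I_n\times\Gamma$ by joining $(i,\gamma)$ to $(si,s\gamma)$ for each edge $i\overset{s}{\to}si$ of $\mathcal G_n$. This graph is $3$-regular, and it has no cycles because $F$ acts freely on $\Gamma$. So every finite set $A$ of vertices has at least $|A|$ boundary edges. Integrating this inequality over the level sets of $(i,\gamma)\mapsto m_i(\gamma)$ gives
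$$
|I_n|\leq\sum_{i\overset{s}{\to}si\text{ in }\mathcal G_n}\|m_{si}-sm_i\|_1\leq\tfrac32|I_n|\,\delta_n.
$$
This is impossible for large $n$, so $\Gamma$ is not bi-exact.

(3) Write $G=\ZF$ and suppose that $c:G\times X\to\Gamma$ is a proper cocycle. By \eqref{free}, the skew products $X\times E^{(2)}$ and $X\times V^{(2)}$ are disjoint unions of copies of $X\times\Gamma$. So every subgroup of $G$ acts freely on them with a fundamental domain.

The proof of the first claim is a spectral gap argument in the sense of Popa \cite{Po06}. As in \cite{Bo12}, the gap is obtained after passing to a tensor power.

{\bf Claim 1.} The space $X\times V$ has a $t$-invariant subset of finite positive measure.

{\it Proof of Claim 1.} Suppose not. Then the unitary $U$ induced by $t$ on $L^2(X\times V)$ has no non-zero invariant vector. By the mean ergodic theorem, for every integer $R\geq1$ there is $n_R$ with
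$$
\int_X|c(t^{n_R},x)V_R\cap V_R|\,d\mu(x)=\langle U^{n_R}1_{X\times V_R},1_{X\times V_R}\rangle\leq1/R.
$$
Put $g_R(x)=c(t^{n_R},x)^{-1}$ and $\zeta_R(x)=\zeta(g_R(x))$. By Lemma \ref{array}(1), we have $\|v(g_R(\cdot))\|_1\to\infty$ in measure. For $s\in\mathbb F_2$, the cocycle identity gives
$$
g_R(sx)=c(s,x)\,g_R(x)\,c(s,t^{n_R}x)^{-1}.
$$
The laws of the two outer factors do not depend on $R$. So, outside a set of arbitrarily small measure, they take values in a fixed finite set. Lemma \ref{array}(2) now shows that, for all $s\in\mathbb F_2$ and $\epsilon\in E$,
\begin{equation}\label{almost}
\int_X\|\zeta_R(sx)-c(s,x)\zeta_R(x)\|_1\,d\mu(x)\to0,\qquad\int_X\zeta_R(x)(\epsilon)\,d\mu(x)\to0.
\end{equation}
For fixed $R$, the probability measure $\int_X\zeta_R(x)\,d\mu(x)$ gives almost all of its mass to a finite set of edges. By the second limit in \eqref{almost}, we can therefore choose $R'\geq R$ with
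$$
\int_X\sum_{\epsilon\in E}\zeta_R(x)(\epsilon)\,\zeta_{R'}(x)(\epsilon)\,d\mu(x)\leq1/R.
$$
Define $f_R\in L^1(X\times E^{(2)})$ by $f_R(x,\epsilon,\epsilon')=\zeta_R(x)(\epsilon)\,\zeta_{R'}(x)(\epsilon')$. These functions are non-negative and $\|f_R\|_1\to1$. By the first limit in \eqref{almost}, $\|sf_R-f_R\|_1\to0$ for all $s\in\mathbb F_2$. Integrating $f_R$ over the translates of a fundamental domain for $\mathbb F_2$, and normalizing, we obtain almost invariant probability measures on $\mathbb F_2$. This contradicts non-amenability.
\hfill$\square$

{\bf Claim 2.} If $A\subset X\times V$ is $t$-invariant and has finite measure, then almost every fiber $A_x\subset V$ has at most two points.

{\it Proof of Claim 2.} Otherwise, the $t$-invariant set $X_0=\{x\mid3\leq|A_x|\leq N\}$ is non-null for some $N$. Among any three vertices of a tree, two are at distance at least $2$. So
$$
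\{(x,w,w')\in X_0\times V^{(2)}\mid w,w'\in A_x\}
$$
is a $t$-invariant set of finite positive measure. This is impossible, since $\langle t\rangle$ acts freely on $X\times V^{(2)}$ with a fundamental domain.
\hfill$\square$

Let $A$ be given by Claim 1 and put $B=\bigcup_{s\in\mathbb F_2}sA$. Since $t$ is central, Claim 2 applies to every finite union of sets $sA$. Hence $B$ is a $G$-invariant set of positive measure at most $2$. By symmetry, we may assume that $B_0=B\cap(X\times\Gamma/F)$ is non-null. The preimage of $B_0$ in $X\times\Gamma$ is invariant under $G$ and under right translation by $F$. Both actions are free and have fundamental domains, and that of $F$ has the same measure as $B_0$. Therefore $\ZF\preceq F$. Since $F$ is bi-exact and $\ZF$ is not, this contradicts Sako's theorem \cite[Theorem 3.1]{Sa09}.
\hfill$\blacksquare$

\end{document}
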